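# Global convergence and loadability of the power consensus algorithm for DC microgrids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the power consensus algorithm of De Persis, Weitenberg and Dörfler for resistive DC microgrids with constant impedance, constant current and constant power (ZIP) loads. Their main theorem assumes an equilibrium with a positive definite equivalent conductance matrix and gives local convergence to a set. We prove a global result with neither assumption: every solution converges to a single power-sharing equilibrium or undergoes voltage collapse in finite time. We also characterize the stable high-voltage equilibria. In terms of a loading index $\mu$, an exponentially stable equilibrium exists if $\mu<1/4$, and it is reached after an abrupt connection of the constant power loads if $\mu<0.2036\ldots$. Both constants are optimal. Deciding exactly whether a stable high-voltage equilibrium exists at a given voltage level is NP-hard.

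## 1 Introduction

The sources of an islanded DC microgrid should divide the demand according to their ratings. The power consensus algorithm of [1] pursues this goal by letting neighboring sources compare their power injections, while a weighted geometric mean of their voltages stays fixed. Constant power loads complicate its analysis, since they can destabilize an equilibrium or remove it. This paper describes the resulting dynamics on the whole state space.

### 1.1 Literature review

The main theorem of [1] gives convergence to a set of equilibria, starting near an equilibrium that satisfies a matrix inequality. Convergence to a point is shown there only without constant power loads, and the existence of equilibria is left open. The algorithm descends from [2], which studies uniqueness and local stability of the equilibrium for network-reduced AC microgrids. Later power-sharing designs, such as [3,4], use different controllers. For current sharing, where the voltages are constrained to a hyperplane, a sufficient existence condition is given in [5].

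More is known when the source voltages are fixed. Contraction arguments give solvability conditions with the constant $1/4$ [6,7]. Worst-case bounds in terms of total load and resistance appear in [8], and transient guarantees based on the Brayton–Moser potential in [9]. The papers [10,11] identify a distinguished high-voltage solution. In [11], feasibility is characterized by a linear matrix inequality and shown to imply a unique semi-stable operating point. For AC networks, feasibility is NP-hard on trees by a subset-sum reduction [12].

### 1.2 Main contribution

Theorem 1 gives global convergence to a point, barring collapse, for every network and all ZIP loads. Its key ingredient is that each voltage level carries only finitely many equilibria. Theorem 2 replaces the matrix inequality of [1], which never holds for pure constant power loads, by necessary and sufficient conditions.

Theorems 3–5 establish the existence of equilibria, with optimal constants. Theorem 6 shows that the tractable theory of [11] has no analogue for power sharing with ZIP loads unless P = NP.

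Our Lyapunov function is the classical co-content, used for microgrids in [8,9]. It differs from the Bregman function of [1] by a conserved quantity, and the gradient structure is due to [1]. The fixed-point argument adapts [6–8] to moving source voltages.

### 1.3 Paper organization

Sections 2 and 3 recall the model. Section 4 treats convergence and stability, and Section 5 treats loadability. Section 6 concludes.

### 1.4 Notation

We write $[v]$ for the diagonal matrix of a vector $v$, $|v|$ for its Euclidean norm, and $\mathbb 1$ for the vector of ones. Quotients, powers, logarithms and inequalities of vectors are entrywise. The symbol $\succ$ denotes positive definiteness.

## 2 DC resistive microgrid

The network is a connected graph on $n$ nodes, with line conductances $g_{ab}>0$ and Laplacian $Y$. The nodes are split into $n_s\ge1$ sources $\mathcal V_s$ and a nonempty set of loads $\mathcal V_l$. Load $j$ draws the current $y_jV_j+d_j+p_j/V_j$, where $y_j,d_j,p_j\ge0$. These parameters correspond to $Y_l^*,-I_l^*,-P_l^*$ in [1], and we extend them by zero to the sources.

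Let $\mathcal V_p=\{j:p_j>0\}$. Terms containing $p_j$ are omitted for $j\notin\mathcal V_p$. The state space is
$$\mathcal X=\{V\in\mathbb R^n: V_a>0\text{ for }a\in\mathcal V_s\cup\mathcal V_p\}.$$
It is the positive orthant when every load has a constant power component.

Put $G=Y+[y]$ and
$$\|\xi\|^2=\xi^TG\xi=\sum_{\{a,b\}}g_{ab}(\xi_a-\xi_b)^2+\sum_ay_a\xi_a^2 .$$
Every proper principal submatrix of $G$ is positive definite. Recall also that a positive definite matrix with nonpositive off-diagonal entries has a nonnegative inverse.

For a node $j$ define
$$R_j=\max_{i\in\mathcal V_s}\ \max\{\xi_j^2:\ \xi_i=0,\ \|\xi\|\le1\}.$$
This is at most the largest effective resistance between $j$ and a source, with equality if $y=0$. Call $\xi$ *balanced* if $\min_{\mathcal V_s}\xi_i\le0\le\max_{\mathcal V_s}\xi_i$.

**Lemma 1 (Balanced vectors).** If $\xi$ is balanced, then $|\xi_j|\le\sqrt{R_j}\,\|\xi\|$ for every node $j$.

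**Proof.** By symmetry assume $\xi_j>0$. The positive part $\xi^+$ vanishes at some source, and $\|\xi^+\|\le\|\xi\|$. Apply the definition of $R_j$ to $\xi^+$. ∎

## 3 Power consensus controllers

Let $L_c$ be the Laplacian of a connected, unweighted communication graph on the sources. Let $C_s$ be the diagonal matrix of the sharing weights $C_i>0$. The closed loop of [1] is
$$C_s\dot V_s=-[V_s]L_cC_s^{-1}P_s,\qquad P_s=[V_s](GV)_s,\tag{1}$$
$$0=(GV+d+p/V)_l.\tag{2}$$
A *solution* is a locally absolutely continuous curve in $\mathcal X$ satisfying these equations. Since $\mathbb 1^TL_c=0$, it stays on one *leaf*
$$\mathcal L_\rho=\Big\{V\in\mathcal X:\sum_{i\in\mathcal V_s}C_i\ln(V_i/\rho)=0\Big\}.$$
We call $\rho$ the *level*. The difference of two voltage vectors with the same level is balanced.

A state is *consistent* if it satisfies (2). The Jacobian of (2) with respect to $V_l$ is
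$$J(V)=G_{ll}-[p_l/V_l^2].$$
Where $J$ is nonsingular, (1)–(2) is locally a smooth ordinary differential equation in $V_s$.

A consistent state is *high-voltage* if $J\succ0$. If $V$ is high-voltage and $V'$ is consistent with $V'_s=V_s$, convexity gives $J(V)(V'_l-V_l)\le0$, so $V_l'\le V_l$. Hence each $V_s$ has at most one high-voltage state, as is known from [10,11].

The equilibria are the consistent states with $P_s=\lambda C_s\mathbb 1$ for some $\lambda$. The equivalent conductance matrix is
$$Y_{eq}=G+\begin{bmatrix}[P_s/V_s^2]&0\\0&-[p_l/V_l^2]\end{bmatrix}.$$
The main theorem of [1] assumes an equilibrium with $Y_{eq}\succ0$.

**Remark 1 (Pure constant power loads).** Suppose $y=d=0$ and $p\ne0$. At an equilibrium $V$ is nonconstant. It is positive, because the voltage of an unloaded node is an average of neighboring voltages. Since $Y_{eq}=Y+[YV/V]$,
$$\mathbb 1^TY_{eq}\mathbb 1=-\sum_{\{a,b\}}g_{ab}\frac{(V_a-V_b)^2}{V_aV_b}<0.$$
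So the hypothesis of [1] fails at every equilibrium, however small the loads are.

## 4 Power consensus algorithm with ZIP loads

We use the co-content
$$W(V)=\tfrac12\|V\|^2+d^TV+\sum_{j\in\mathcal V_p}p_j\ln V_j .$$
Equation (2) reads $\nabla_lW=0$, and $P_s=[V_s]\nabla_sW$. The equilibria are therefore the critical points of $W$ restricted to the leaves.

### 4.1 Steady-state characterization

**Lemma 2 (Finiteness).** For each $V_s$ there are finitely many consistent states. Each leaf contains finitely many equilibria.

No genericity assumption is needed, and the weights may be irrational.

**Proof.** We first note that
$$v\in\mathbb C^n,\quad v_a(Gv)_a=0\ \text{ for all }a,\quad v_i=0\ \text{ for some }i\quad\Longrightarrow\quad v=0.\tag{3}$$
Indeed, the support $A$ of $v$ is a proper subset of the nodes, and $G_{AA}v_A=0$.

Consistent states satisfy
$$V_j(GV+d)_j+p_j=0,\qquad j\in\mathcal V_l.\tag{4}$$
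Fix $V_s$. If the complex solutions of (4) were unbounded, a limit of $V/|V|$ would contradict (3). A bounded complex algebraic set is finite, which proves the first claim.

Let $X\subset\mathbb C^n$ be defined by (4) and by the equality of the numbers $V_i(GV)_i/C_i$, $i\in\mathcal V_s$. There is a constant $c$ such that
$$|V|\le c\big(1+\min_{i\in\mathcal V_s}|V_i|\big)\qquad\text{on }X.\tag{5}$$
Otherwise there is a sequence in $X$ with $|V|\to\infty$ for which $V/|V|$ tends to a unit vector $v$ vanishing at some source. The sharing equations give $v_i(Gv)_i=0$ at every source, and (4) gives the same at every load. This contradicts (3).

By (5), the fibers of any source coordinate on $X$ are bounded, hence finite. Thus $\dim X\le1$.

The equilibria in $\mathcal L_\rho$ are bounded by (5), since $\min_{\mathcal V_s}V_i\le\rho$. The leaf equation and (4) then keep their coordinates in $\mathcal V_s\cup\mathcal V_p$ away from zero. So they form a compact set.

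Suppose this set is infinite. Then infinitely many of its points lie on one irreducible curve in $X$. Let $\Sigma$ be the compact connected Riemann surface normalizing the projective closure of this curve. The coordinates $V_a$ are meromorphic on $\Sigma$.

The equilibria accumulate at a point of $\Sigma$ where all source coordinates are finite and positive. Near that point the holomorphic function $\sum_iC_i\operatorname{Log}(V_i/\rho)$ has a nonisolated zero, so it vanishes identically. Consequently the meromorphic differential
$$\omega=\sum_{i\in\mathcal V_s}C_i\frac{dV_i}{V_i}$$
vanishes on all of $\Sigma$.

On the other hand, a source coordinate is nonconstant on $\Sigma$ and so has a pole. By (5), every source coordinate has a pole at the same point, of some order $k_i\ge1$. The residue of $\omega$ there is $-\sum_iC_ik_i\neq0$, a contradiction. ∎

**Lemma 3 (Variational inequality).** At an equilibrium $\bar V$ we have $\lambda\ge0$. Moreover, $\nabla W(\bar V)^T(V-\bar V)\ge0$ for every $V$ with the same level.

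**Proof.** Eliminating $\bar V_l$ from the source currents gives
$$\lambda\sum_iC_i=\bar V_s^T(G_{ss}-G_{sl}G_{ll}^{-1}G_{ls})\bar V_s-\bar V_s^TG_{sl}G_{ll}^{-1}(d+p/\bar V)_l\ge0 .$$
Since $z-1\ge\ln z$,
$$\nabla W(\bar V)^T(V-\bar V)=\lambda\sum_iC_i\Big(\frac{V_i}{\bar V_i}-1\Big)\ge\lambda\sum_iC_i\ln\frac{V_i}{\bar V_i}=0.\qquad∎$$

### 4.2 A Lyapunov function and its wells

When $p\ne0$, the function $W$ is unbounded below on every leaf. The load equations remove this difficulty.

**Lemma 4 (Dissipation and compactness).** Along solutions,
$$\dot W=-D(V),\qquad D(V):=P_s^TC_s^{-1}L_cC_s^{-1}P_s\ge0.$$
For every $c$, the consistent states in $\mathcal L_\rho$ with $W\le c$ form a compact set.

**Proof.** The identity follows from (1) and $\nabla_lW=0$.

On $\mathcal L_\rho$ the vector $V-\rho\mathbb 1$ is balanced. Lemma 1 therefore gives $\|V\|^2\ge c_1|V|^2-c_2$ with $c_1>0$. By (4), consistent states satisfy $V_j\ge c_3/(1+|V|)$ for $j\in\mathcal V_p$, with $c_3>0$. The quadratic term of $W$ thus dominates, and the set is bounded. The last inequality and the leaf equation keep it away from the boundary of $\mathcal X$. ∎

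A *well* is a compact connected component of a set $\{V\in\mathcal L_\rho:W(V)\le c\}$. Consistency is not imposed in this definition.

**Lemma 5 (Regularity in wells).** A consistent state that lies in a well, or is a local minimizer of $W$ on its leaf, is high-voltage.

**Proof.** Suppose $J(V)$ is not positive definite. Choose $\phi\ne0$ with $\phi_s=0$ and $\phi_l^TJ\phi_l\le0$. The off-diagonal entries of $J$ are nonpositive, so we may take $\phi\ge0$. Since $G_{ll}\succ0$, we have $\phi_j>0$ for some $j\in\mathcal V_p$. The ray $V-t\phi$ therefore reaches the boundary of $\mathcal X$ at a finite $t_1>0$.

The function $\chi(t)=W(V-t\phi)$ satisfies $\chi'(0)=0$ and
$$\chi''(t)=\|\phi\|^2-\sum_j\frac{p_j\phi_j^2}{(V_j-t\phi_j)^2}<\chi''(0)\le0,\qquad0<t<t_1 .$$
So $W$ strictly decreases along a segment in the leaf that runs to the boundary of $\mathcal X$. This rules out both cases. ∎

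### 4.3 Convergence of solutions

**Theorem 1 (Main result).** Consider any network, weights and ZIP loads. Let $V:[0,T)\to\mathcal L_\rho$ be a solution of (1)–(2) that cannot be continued. Then $V(t)$ converges to a point $V^\infty\in\mathcal L_\rho$ as $t\to T$, and exactly one of the following holds.

1. *Power sharing:* $T=\infty$ and $V^\infty$ is an equilibrium.
2. *Voltage collapse:* $T<\infty$ and $\det J(V^\infty)=0$.

From every consistent state in a well there is a unique maximal solution. It stays high-voltage, and the first case occurs.

The second case cannot be omitted; see Remark 2.

**Proof.** *Boundedness and uniform continuity.* By Lemma 4 the solution stays in a compact subset of $\mathcal L_\rho$. Hence $V_s$ is Lipschitz in time.

Suppose $V$ is not uniformly continuous. Then there are compact time intervals, with lengths tending to zero, whose images have diameter at least some $\varepsilon>0$. A subsequence of these images converges in the Hausdorff metric to a connected set of consistent states with diameter at least $\varepsilon$. On this set $V_s$ is constant, contradicting Lemma 2.

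*Finite time.* If $T<\infty$, uniform continuity gives the limit $V^\infty$. If $J(V^\infty)$ were nonsingular, the local ordinary differential equation would continue the solution.

*Convergence.* If $T=\infty$, then $D(V(t))$ is integrable and uniformly continuous, so it tends to zero by Barbalat's lemma. The limit set therefore consists of equilibria in $\mathcal L_\rho$. It is connected, and it is finite by Lemma 2, so it is a point.

*Wells.* Since $W$ does not increase, a solution starting in a well remains there. Lemma 5 gives local existence and uniqueness, and it excludes collapse. ∎

At an equilibrium $\bar V$, the tangent space of the leaf is
$$\mathcal T=\Big\{\xi\in\mathbb R^n:\sum_{i\in\mathcal V_s}C_i\xi_i/\bar V_i=0\Big\}.$$
Its elements are balanced.

**Theorem 2 (Exact stability conditions).** For a high-voltage equilibrium $\bar V$, the following are equivalent:

- (a) $\bar V$ is Lyapunov stable;
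- (b) $\bar V$ is asymptotically stable within its leaf;
- (c) $\bar V$ is a local minimizer of $W$ on its leaf.

Moreover, $\bar V$ is exponentially stable within its leaf if and only if $Y_{eq}$ is positive definite on $\mathcal T$.

Under the hypothesis of [1], Theorems 1 and 2 thus give exponential stability within the leaf, and convergence of every nearby solution to a point.

**Proof.** Near $\bar V$, solve (2) for $V_l$, put $x=\ln V_s$, and let $\Phi(x)$ be the resulting value of $W$. The dynamics become
$$\dot x=-\mathcal K\nabla\Phi(x),\qquad\mathcal K=C_s^{-1}L_cC_s^{-1}.$$
The matrix $\mathcal K$ has range $\mathcal T_0=\{\eta:\sum_iC_i\eta_i=0\}$ and is positive definite there. Since $J\succ0$, solving (2) locally minimizes $W$ over $V_l$. So (c) says that $\bar x$ locally minimizes $\Phi$ on $\bar x+\mathcal T_0$.

Assume (c). By Lemma 2 the critical point is isolated, so the minimum is strict. Write $x=\bar x+\eta+s\mathbb 1$ with $\eta\in\mathcal T_0$, where $s$ is conserved. For each small $r$ there is $c>0$ such that $\Phi>\Phi(\bar x)+c$ when $|\eta|=r$ and $|s|$ is small enough. Solutions starting sufficiently near $\bar x$ cannot reach this set, which proves (a).

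Theorem 1 and Lemma 2 give (a) ⇒ (b). The monotonicity of $\Phi$ along solutions gives (b) ⇒ (c).

Exponential stability is equivalent to the linearization $-\mathcal K\nabla^2\Phi(\bar x)$ being Hurwitz on $\mathcal T_0$. This holds exactly when $\nabla^2\Phi(\bar x)$ is positive definite on $\mathcal T_0$. Differentiating $\nabla\Phi=P_s$ gives $\nabla^2\Phi(\bar x)=[\bar V_s]S[\bar V_s]$, where $S$ is the Schur complement of $J$ in $Y_{eq}$. The last claim follows. ∎

From now on, exponential stability is meant within the leaf.

### 4.4 The case of ZI loads

**Theorem 3 (Global convergence for ZI loads).** If $p=0$, every leaf contains exactly one equilibrium $V^0(d)$. It is exponentially stable and attracts every solution in the leaf. At a fixed level, for $d,d'\ge0$,
$$\|V^0(d)-V^0(d')\|\le\sum_j\sqrt{R_j}\,|d_j-d'_j|.\tag{6}$$

**Proof.** Here $J=G_{ll}\succ0$ everywhere, so every leaf carries solutions and none collapses. By Theorem 1 each converges to an equilibrium.

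Let $V,V'$ be equilibria for $d,d'$ with the same level. Adding their two inequalities from Lemma 3 gives
$$\|V-V'\|^2\le(d'-d)^T(V-V').$$
Lemma 1 now yields (6) and uniqueness. Finally, $Y_{eq}\succeq G$ because $\lambda\ge0$, and $G$ is positive definite on $\mathcal T$ by Lemma 1. ∎

## 5 Loadability

### 5.1 Existence and attraction

Fix $\rho$, and let $V^0=V^0(d)$ be the equilibrium with the constant power loads switched off. Assume $p\neq0$ and $V_j^0>0$ on $\mathcal V_p$. Define the *loading index* $\mu$ by
$$\beta=\min_{j\in\mathcal V_p}\frac{V_j^0}{\sqrt{R_j}},\qquad\mu=\frac{\sum_jp_j}{\beta^2}.$$
For pure constant power loads, $V^0=\rho\mathbb 1$ and $\mu=\rho^{-2}\max_{\mathcal V_p}R_j\sum_jp_j$.

For $\mu<1/4$ put
$$m_\pm=\frac{1\pm\sqrt{1-4\mu}}2,\qquad w(m)=\tfrac12(1-m)^2+\mu\ln m .$$
The function $w$ increases on $(0,m_-)$, decreases on $(m_-,m_+)$, and then increases, with $w(1)=0$. Hence $w(m_-)>0$ exactly when $\mu<\mu^*$, where
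$$\mu^*=\max_{0<m<1}\frac{(1-m)^2}{2\ln(1/m)}=0.2036\ldots$$

**Theorem 4 (Loadability).** Let $\mu<1/4$.

1. The leaf $\mathcal L_\rho$ contains exactly one equilibrium $\bar V$ with $\bar V_j>m_-V^0_j$ on $\mathcal V_p$. It satisfies $\bar V_j\ge m_+V_j^0$ there, and it is high-voltage and exponentially stable.
2. Every solution in $\mathcal L_\rho$ with
$$\|V(0)-\bar V\|<\beta(m_+-m_-),\qquad W(V(0))-W(\bar V)<\beta^2\big(w(m_-)-w(m_+)\big)$$
converges to $\bar V$.
3. If $\mu<\mu^*$, the high-voltage state with source voltages $V_s^0$ exists, and the solution starting there converges to $\bar V$.

Part 3 describes the abrupt connection of all constant power loads.

**Proof.** For $0<m<1$ let
$$B_m=\{V\in\mathcal L_\rho:\|V-V^0\|\le\beta(1-m)\}.$$
By Lemma 1, any vector of level $\rho$ obeying this norm bound has $V_j\ge mV_j^0$ on $\mathcal V_p$. The set $B_m$ is compact.

*Existence.* The equilibria are the fixed points of $F(V)=V^0(d+p/V)$. If $V_j,V'_j\ge mV_j^0$ on $\mathcal V_p$, then (6) and Lemma 1 give
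$$\|F(V)-V^0\|\le\frac{\beta\mu}m,\qquad\|F(V)-F(V')\|\le\frac\mu{m^2}\|V-V'\|.\tag{7}$$
Since $\mu/m_+=1-m_+$ and $\mu/m_+^2<1$, the map $F$ is a contraction of $B_{m_+}$. Let $\bar V$ be its fixed point.

*Uniqueness and stability.* For any equilibrium $V$ in the leaf, put $m=\min_{\mathcal V_p}V_j/V_j^0$. Lemma 1 and (7) give $1-m\le\mu/m$. So $m>m_-$ forces $m\ge m_+$. Then (7) places $V$ in $B_{m_+}$, whence $V=\bar V$.

For $\xi\in\mathcal T$, Lemmas 1 and 3 give
$$\xi^TY_{eq}\xi\ge\Big(1-\sum_j\frac{p_jR_j}{\bar V_j^2}\Big)\|\xi\|^2\ge\Big(1-\frac\mu{m_+^2}\Big)\|\xi\|^2 .$$
Taking $\xi_s=0$ shows that $J\succ0$, and Theorem 2 applies.

*Attraction.* Let $V\in\mathcal L_\rho$ and $\xi=V-\bar V$ satisfy $\|\xi\|=\beta r$, where $r=m_+-m_-$. Then $|\xi_j|/\bar V_j\le r/m_+<1$ on $\mathcal V_p$. We have $\ln(1+z)-z\ge\ln(1-a)+a$ for $|z|\le a<1$. With Lemma 3, this gives
$$W(V)-W(\bar V)\ge\beta^2\Big(\frac{r^2}2+\mu\ln\Big(1-\frac r{m_+}\Big)+\frac{\mu r}{m_+}\Big)=\beta^2\big(w(m_-)-w(m_+)\big).$$
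An initial state as in part 2 therefore lies in a well inside the open ball of radius $\beta r$ about $\bar V$. On this ball $\|V-V^0\|<\beta(1-m_-)$, so $\bar V$ is its only equilibrium. Apply Theorem 1.

*Load step.* Lemma 3 for the ZI system gives, on $\mathcal L_\rho$,
$$W(V)-W(V^0)\ge\tfrac12\|V-V^0\|^2+\sum_jp_j\ln(V_j/V_j^0).\tag{8}$$
When $\|V-V^0\|=\beta(1-m_-)$, the right side is at least $\beta^2w(m_-)>0$.

Minimize $W$ over $B_{m_-}\cap\{V_s=V_s^0\}$. The minimum is at most $W(V^0)$, so the minimizer is interior and hence consistent. It also lies in a well in the interior of $B_{m_-}$. Lemma 5, Theorem 1 and part 1 complete the proof. ∎

**Corollary (Equilibria always exist).** For every network and all ZIP loads, each sufficiently high level carries an exponentially stable equilibrium with positive voltages. Thus the standing existence assumption of [1] always holds.

**Proof.** Let $\hat V$ be the equilibrium of level 1 for $d=p=0$. It is positive, since $\hat V_l=-G_{ll}^{-1}G_{ls}\hat V_s$ and the network is connected. By scaling and (6), $V^0=\rho\hat V+O(1)$ as $\rho\to\infty$. If $p=0$, Theorem 3 applies. Otherwise $\mu=O(\rho^{-2})$, and Theorem 4 and (7) give $\bar V=\rho\hat V+O(1)$. ∎

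**Example 1.** The network simulated in [1] is a tree with seven constant power loads of 35 W, at 48 V. With these loads, Remark 1 shows that $Y_{eq}\succ0$ cannot hold, although it is reported there to be satisfied.

Take the tabulated $0.6\,\Omega$ as the line resistance. Then $\max_{\mathcal V_p}R_j=1.8\,\Omega$ and $\mu=441/2304<0.192<\mu^*$. Theorem 4 certifies convergence, even if all seven loads are connected at once.

### 5.2 Optimality of the constants

**Theorem 5 (Sharpness).**

- (a) For every $\mu_0>1/4$, and any sources, weights and communication graph, there is a network with $\mu<\mu_0$ whose leaf contains no equilibrium.
- (b) For every $\mu_0>\mu^*$, there is a microgrid with $\mu<\min\{\mu_0,1/4\}$ in which the solution starting from the high-voltage state with $V_s=V_s^0$ does not converge to $\bar V$.

The network in (b) acts as a nonlinear spring. It stores energy early in the transient and later spends it to cross the barrier at $m_-$.

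**Proof.** (a) Join source $i$ to an unloaded hub by the resistance $\varepsilon/C_i$. Join the hub by a unit resistance to a load of constant power $1/4$, and take $\rho=1$. Then $\mu=(1+\varepsilon/\min_iC_i)/4$, which is below $\mu_0$ for small $\varepsilon$.

At an equilibrium $V_i(V_i-V_{\rm hub})=\varepsilon\lambda\ge0$. This equation has at most one positive root, so all source voltages equal 1. The load voltage $v$ would then satisfy $v(1-v)=(1+\varepsilon/\sum_iC_i)/4>1/4$, which is impossible.

(b) Fix a number $p$ with $\mu^*<p<\min\{\mu_0,1/4\}$, and define $w$ with $p$ in place of $\mu$. Then $w<0$ on $(0,1)$ and $w'(1)>0$.

*The spring.* Choose $m_0\in(0,1/3)$ with $w<-3$ on $(0,2m_0]$. There is a smooth $\tilde w$ on $[m_0,1]$ with $\tilde w'>0$ and $\tilde w(2m_0)<-2$, which exceeds $w$ on $[m_0,1)$ and equals $w+\frac12(1-m)^2$ near 1. The function $h=\sqrt{2(\tilde w-w)}$ is $C^1$, vanishes at 1, and satisfies
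$$(w+\tfrac12h^2)'>0\ \text{ on }[m_0,1],\qquad w+\tfrac12h^2<-2\ \text{ on }[m_0,2m_0].\tag{9}$$
The closed span in $C[m_0,1]$ of the functions $1/(m-o)$, $0<o<m_0$, contains their derivatives with respect to $o$. By Stone–Weierstrass it is the whole space. Since (9) is open in the $C^1$ topology, we may assume
$$h(m)=\sum_{k=1}^Kc_k\ln\frac{m-o_k}{1-o_k},\qquad c_k\ne0,\quad0<o_k<m_0 .$$

*The network.* Take $\gamma$ large and $\theta$ small, and put $U=1+2\gamma\sum_ko_k$.

- Source 0 is joined by a unit resistance to a load of constant power $p$, whose voltage we call $m$.
- For each $k$, a load of constant current $2\gamma o_k$ is joined to that load and to a source $k$, by lines of conductance $2\gamma$. Set $C_k=|c_k|$.
- Two sources $+$ and $-$, of weight $1/\theta$, are joined to source 0 by resistances $\theta$, and to each other by the resistance $(\theta U)^2$.

With the constant power load off and only source 0 injecting, the voltages are $V_0=V_\pm=U$, $m=1$ and $V_k=1-o_k$. Call this state $V^*$.

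For now take $C_0=\infty$, meaning $V_0\equiv U$ and $P_0/C_0=0$. Use only the communication links from each source $k$ to the source $\operatorname{sign}c_k$. Both simplifications are removed below.

Start from the source voltages of $V^*$. The geometric mean of each communicating group is conserved, so
$$V_\pm=U\exp\Big(-\theta\sum_{\pm c_k>0}|c_k|\ln\frac{V_k}{1-o_k}\Big).$$
The $k$th constant current load has voltage $(m+V_k-o_k)/2$. With $z_k=V_k-m+o_k$, substitution gives
$$E:=W-W(V^*)=w(m)+\frac\gamma2|z|^2+S_\theta(V_1,\dots,V_K).$$
Here $S_\theta\ge0$ is the contribution of the three lines at the sources $\pm$. For fixed $\gamma$, as $\theta\to0$,
$$S_\theta\to S_0=\frac12\Big(\sum_kc_k\ln\frac{V_k}{1-o_k}\Big)^2$$
locally in $C^1$. At $z=0$ we have $S_0=\frac12h(m)^2$. The closed loop becomes
$$\dot V_k=-(V_k/C_k)^2f_k,\qquad f=\gamma z+\nabla S_\theta,\qquad w'(m)=\gamma\sum_kz_k .$$

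*The transient.* Let $Q=\{m_0\le m\le1+\eta,\ |z|\le\eta\}$. By (9) we can fix $0<\eta<m_0/4$, independently of $\gamma$, so that on $Q$:

- all $V_k$ are positive;
- the derivative of $w+S_0$ in $m$, at fixed $z$, is positive;
- $w+S_0<-2$ whenever $m\le2m_0$.

Take $\gamma$ large. Then take $\theta$ so small that these properties hold for $S_\theta$ and $|\nabla S_\theta-\nabla S_0|\le1$ on $Q$. We have $J\succ0$ on $Q$ once $1+\gamma K>p/m_0^2$.

Initially $z_k=1-m$, and $m$ is the larger root of $(1+\gamma K)m(1-m)=p$. This state is interior to $Q$ and has $E\le0$. The function $E$ has no critical point in $Q$, so $f\ne0$ at consistent states there. By compactness, $E$ decreases at a rate bounded away from zero, and the solution leaves $Q$. Since $E>0$ on the faces $|z|=\eta$ and $m=1+\eta$, it leaves through $m=m_0$.

Suppose $E\ge-1$ until then. While $m\le2m_0$ we have $\gamma|z|^2/2\ge1$, so $|f|\ge\sqrt\gamma$ for large $\gamma$. Also $-\dot E\ge c|f||\dot V_1|$, with $c>0$ independent of $\gamma$ and $\theta$. During the last passage from $m=2m_0$ to $m=m_0$, the voltage $V_1$ changes by at least $m_0/2$. So $E$ drops by at least $c\sqrt\gamma\,m_0/2>1$, a contradiction. Hence at some finite time $T$,
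$$W(V(T))<W(V^*)-1.\tag{10}$$

*Connecting the communication graph.* By continuous dependence, (10) survives the addition of links of weight $1/L$ from the sources $\pm$ to source 0, for a large integer $L$. Replace each such link by a path of unit links through $L-1$ new sources. Give these weight 1 and initial voltage $U$, and join each to source 0 by a resistance $\nu$.

A new source $a$ has $\nu P_a=V_a(V_a-U)$ and obeys
$$\nu\dot P_a=-(2V_a-U)V_a\,(L_cC_s^{-1}P_s)_a,\qquad V_a=U+O(\nu P_a).$$
The boundary-layer system is linear and exponentially stable. Its steady state interpolates $P_i/C_i$ linearly along the path, which then acts as a link of weight $1/L$. By Tikhonov's theorem [13, Thm. 11.1], as $\nu\to0$ the old voltages converge uniformly on $[0,T]$ to the previous solution, and the $P_a$ stay bounded. The new lines contribute $O(\nu)$ to $W$, so (10) persists.

*Making $C_0$ finite.* Switch the constant power load off, keep $V_0=U$, and require $P_i=\lambda C_i$ for $i\ne0$. For small $\lambda>0$ the implicit function theorem gives a state $V^0$ near $V^*$, since the Jacobian at $\lambda=0$ is a proper principal submatrix of $G$. Set $C_0=P_0/\lambda>0$. Then $V^0$ is the ZI equilibrium of its leaf.

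As $\lambda\to0$ we have $V^0\to V^*$ and $1/C_0\to0$. Continuous dependence gives $W(V(T))<W(V^0)-1$. The constant power load has $1\le R_j\le1+\max\{\theta,\nu\}$, so $\mu$ can be made arbitrarily close to $p$.

Finally, (8) gives $W(\bar V)\ge W(V^0)-p\ln2>W(V^0)-1$. Since $W$ does not increase, the solution cannot converge to $\bar V$. ∎

**Remark 2 (Collapse occurs).** If $n_s\ge2$, the leaf in (a) contains high-voltage states, obtained by making one source voltage large. By Theorem 1, every solution starting from them collapses in finite time.

### 5.3 Hardness of the exact problem

Theorem 4 is optimal over all networks, but for an individual network it is only sufficient. One would like an efficiently checkable necessary and sufficient condition, as in [11]. The obstruction is the following small network.

**Lemma 6 (A bistable cell).** There is a path network with two sources and rational data that has exactly four consistent states for every $P_s$ near $C_s\mathbb 1$. They are positive and depend smoothly on $P_s$. Two have $Y_{eq}\succ0$ and different levels. At the other two, $Y_{eq}$ has a negative eigenvalue.

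**Proof.** Take a path source–load–load–source with resistances $\tau,1,1/\tau$ and weights $C_1=3$, $C_2=576/\tau$. The first load has voltage $u$ and draws the current 12. The second has voltage $v$ and draws $v/3+350/(3v)$.

The source currents are the positive roots of $I_1(u+\tau I_1)=P_1$ and $I_2(\tau v+I_2)=\tau P_2$. The load equations are
$$u-v+12-I_1(u)=0,\qquad\tfrac43v-u+\tfrac{350}{3v}-I_2(v)=0.\tag{11}$$
At $(\tau,P_1,\tau P_2)=(0,3,576)$ we have $I_1=3/u$ and $I_2=24$. Eliminating $v$ gives $(u-1)(u-2)(u-3)(u-6)=0$. The Jacobian of (11) is
$$\begin{bmatrix}1+3/u^2&-1\\-1&\frac43-\frac{350}{3v^2}\end{bmatrix},$$
with the following determinants.

| $(u,v)$ | $(1,10)$ | $(2,25/2)$ | $(3,14)$ | $(6,35/2)$ |
|---|---|---|---|---|
| determinant | $-1/3$ | $2/75$ | $-1/63$ | $2/63$ |

For nearby parameters, all solutions lie in one compact subset of $(0,\infty)^2$. Indeed, $I_1<u+12$ forces $u>1/5$, so $I_1$ and $I_2$ are bounded. The sum of the equations (11) then bounds $v$ above and away from zero, and $u=v+I_1-12$ is bounded.

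The implicit function theorem now gives exactly four solutions for a fixed small rational $\tau>0$. The Jacobian of (11) is the Schur complement of the positive definite source block of $Y_{eq}$, which gives the claimed signs. The levels differ because the source voltages increase with $u$ and $v$. ∎

**Theorem 6 (NP-hardness).** Given rational network data, weights and level, written in binary, it is NP-hard to decide whether $\mathcal L_\rho$ contains a stable high-voltage equilibrium. This holds even for tree networks.

**Proof.** We reduce from PARTITION, which is NP-complete [14]. It asks whether positive integers $a_1,\dots,a_q$ with sum $A$ can be split into two groups of equal sum.

Put $N=A+N_0$, $\delta=N^{-4}$, $M=N^7$ and $\varepsilon=N^{-\kappa}$. Here $N_0$ and $\kappa$ are large absolute constants, and all implied constants below are absolute.

*The instance.* The network consists of the following cells.

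- For each $k$, take the cell of Lemma 6 with conductances, loads and weights multiplied by $a_k$.
- A *ceiling* cell has a source of weight $2M$, a line of conductance $M$, and a load of constant power $M$. At load voltage $v$, the source has voltage $v+1/v$ and power per unit weight
$$\tfrac12(1+v^{-2}).\tag{12}$$
This cell is high-voltage exactly when $v>1$.
- A *floor* cell has a source of weight 3, a unit line, and a load with $y=1/3$, $p=1-\delta$. At load voltage $v$, the source has voltage $\frac43v+\frac{1-\delta}v$ and power per unit weight
$$1-\delta+\frac13\Big(\frac23v-\frac{1-\delta}v\Big)^2.\tag{13}$$

Tie the ceiling source to one source of every other cell by a line of conductance $\varepsilon$. Use any connected communication graph.

Let $\ell_0(\lambda),\ell_1(\lambda)$ be the values of $\sum_iC_i\ln V_i$ at the two positive definite states of Lemma 6 with $P_s=\lambda C_s\mathbb 1$. Let $\psi(\lambda)$ be the same quantity for the floor, at the larger $v$ for which (13) equals $\lambda$. Define
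$$\Lambda(\lambda)=M\ln\frac{4\lambda^2}{2\lambda-1}+\psi(\lambda)+\frac A2\big(\ell_0(\lambda)+\ell_1(\lambda)\big),\qquad\lambda_*=1-\frac\delta2 .$$
The first term is the contribution of the ceiling.

Choose a rational $\rho$ with $|\sum_iC_i\ln\rho-\Lambda(\lambda_*)|\le\varepsilon$. This requires evaluating fixed algebraic and elementary functions to $O(\log N)$ bits, so the reduction takes polynomial time. Note that $\rho=2+o(1)$.

*A partition gives a stable equilibrium.* First omit the ties. Put all cells at $\lambda_*$, with the bistable cells in states 0 and 1 according to the partition. Then $\sum_iC_i\ln V_i=\Lambda(\lambda_*)$.

A two-node cell with conductance $g$, source voltage $V$ and source power $P(v)$ has $\det Y_{eq}=gP'(v)/V$. So the ceiling block has one negative eigenvalue. The floor block is positive definite, with determinant of order $\sqrt\delta$. The full matrix $Y_{eq}$ therefore has exactly one negative eigenvalue, and its inverse has norm $O(N^2)$.

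Let $b$ have entries $C_i/V_i$ at the sources and zero at the loads. The equilibrium equations are
$$\nabla W=\lambda b,\qquad\sum_iC_i\ln(V_i/\rho)=0.\tag{14}$$
Differentiating the first with respect to $\lambda$ gives $Y_{eq}\,dV/d\lambda=b$. Hence
$$b^TY_{eq}^{-1}b=\Lambda'(\lambda_*)=-N^3+O(N^2)\le-1 .$$
The quadratic form $Y_{eq}$ is thus negative at $Y_{eq}^{-1}b$. It is therefore positive definite on the $Y_{eq}$-orthogonal complement of this vector, which is $b^\perp=\mathcal T$.

To restore the ties we use the Newton–Kantorovich theorem. Suppose a map has residual at most $e$ at a point, inverse Jacobian of norm at most $a$ there, and a $c$-Lipschitz Jacobian on the ball of radius $2ae$. If $2a^2ce<1$, it has a unique zero in that ball, with nonsingular Jacobian.

For (14), in the unknowns $(V,\lambda)$, the estimates above bound $a$ and $c$ by fixed powers of $N$. The ties and the rounding of $\rho$ change the residual and the Jacobian by $O(N\varepsilon)$. For large $\kappa$, the equilibrium therefore persists with nonsingular Jacobian as these perturbations are turned on continuously. So $Y_{eq}$ stays nondegenerate, and hence positive definite, on $\mathcal T$. The equilibrium is high-voltage and exponentially stable.

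*A stable equilibrium gives a partition.* Let $V\in\mathcal L_\rho$ be a stable high-voltage equilibrium. We first bound its voltages.

Only the constant current loads could have nonpositive voltages, and their current balance gives $u>-12$. Hence
$$\lambda\sum_iC_i=\|V\|^2+d^TV+\sum_jp_j\ge\|V\|^2+M-144A,\tag{15}$$
so $\lambda\ge1/3$.

Every source satisfies $\lambda C_i\le G_{ii}V_i(V_i+12)$, with $G_{ii}=O(C_i)$. Thus all source voltages are bounded below by a positive constant. Some source has $V_i\le\rho$, so $\lambda=O(1)$. The leaf equation then bounds the ceiling voltage by $O(1)$.

By (15), $\|V\|^2=O(M)$. Every other cell contains an impedance load, so its voltages are $O(\sqrt M)$. Each source therefore exchanges a power $O(\varepsilon MN)=O(\delta)$ with the ties.

It follows that each source delivers $\lambda+O(\delta)$ per unit weight to its own cell. By (12) with $v>1$, and by (13), $\lambda=1+O(\delta)$. Consequently:

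- the ceiling has $v=1+O(\delta)$ and source voltage $2+O(\delta^2)$;
- the floor has $v=\sqrt{3/2}+O(\sqrt\delta)$;
- each bistable cell is within $O(\delta)$ of one of its four states at $\lambda=1$.

By Theorem 2, $V$ locally minimizes $W$ on the leaf. So $Y_{eq}$ is positive semidefinite on the hyperplane $\mathcal T$ and has at most one negative eigenvalue. The ceiling block has a negative eigenvalue bounded away from zero, and the ties perturb the matrix by only $O(N\varepsilon)$. Every bistable cell must therefore be near a positive definite state $\sigma_k\in\{0,1\}$.

The leaf equation now gives
$$\big(\ell_1(1)-\ell_0(1)\big)\Big(\sum_ka_k\sigma_k-\frac A2\Big)=O(M\delta^2+\sqrt\delta+A\delta+\varepsilon)=O(1/N).$$
The first factor is a nonzero constant and the second lies in $\frac12\mathbb Z$. For large $N_0$ the second factor vanishes, so $\sigma$ is a partition. ∎

**Remark 3 (Multistability).** Take $q$ even and all $a_k=1$. The construction gives a tree on $4q+4$ nodes with at least $\binom q{q/2}$ exponentially stable equilibria on one leaf. The limit in Theorem 1 is therefore not determined by the level alone.

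## 6 Conclusions

For arbitrary ZIP loads, the power consensus algorithm converges to a single equilibrium unless the voltages collapse in finite time. Its stable high-voltage equilibria are the local minimizers of the co-content on the leaves. The thresholds $1/4$ and $\mu^*$ are optimal for ZIP networks, and the exact existence problem is NP-hard.

Two restricted questions remain open. The constructions in Theorems 5(b) and 6 use constant current loads, so they determine neither the best load-step constant nor the complexity for pure constant power loads. As in [1], the lines are purely resistive, and inductive lines are not covered.
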